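\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mythm}{Theorem}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\hb}{\hbar}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pn}{\mathbb P^{n-1}}
\newcommand{\M}{\overline{\mathfrak M}}
\newcommand{\V}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bM}{\mathbf M}
\newcommand{\nd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ev}{\mathrm{ev}}
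\newcommand{\tD}{\widetilde D}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A short proof of the mirror formula for one-point disk invariants of
projective Calabi-Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Popa's mirror formula for the one-point disk invariants of
odd-dimensional projective Calabi-Yau (CY) complete intersections (CI), conjectured for
hypersurfaces by Jinzenji-Shimizu. No mirror theorem is assumed. The geometric input is
one divisor relation on the space of two-pointed stable maps and the localization
contribution of a multiple cover of a line.
\end{abstract}

\section{The mirror formula for one-point disk invariants}
\label{intro_sec}

The disk invariants of a real quintic threefold were constructed in \cite{So}, predicted in
\cite{W}, and computed in \cite{PSW}. Jinzenji and Shimizu carried the localization sums of
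\cite{W} over to CY hypersurfaces of any odd dimension and predicted their values
\cite[Conjecture~1]{JS}. Popa \cite{Po} defined such sums for CY CI's, showed that they do
not depend on the torus weights, and evaluated them. The purpose of this paper is to give a
simpler proof of her result.

Fix positive odd integers $\ba=(a_1,\ldots,a_l)$, not all equal to~1, and put
$$n\equiv a_1+\ldots+a_l,\qquad m\equiv\lfloor n/2\rfloor,\qquad
p\equiv\frac{n-l-2}{2}\in\mathbb Z^{\ge0}.$$
Let $\Omega$ be the involution of $\Pn$ which conjugates all homogeneous coordinates and
interchanges the coordinates numbered $2k-1$ and $2k$ for $k=1,\ldots,m$. A smooth
$\Omega$-invariant CI $X_{\ba}\subset\Pn$ of multi-degree $\ba$ is CY of dimension $2p+1$.
Its one-point disk invariants $N^{disk}_{1,d}$, with $d$ odd, are recalled in
Definition~\ref{disk_dfn}; a priori they are rational functions of $m$ torus weights.
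Here and below, odd summation indices are positive.

The answer involves two hypergeometric series,
\begin{alignat*}{2}
\tau_{\ba}(q)&\equiv2\sum_{t\text{ odd}}\tau_t\,q^{t/2},&\qquad
\tau_t&\equiv\frac{\prod_{k=1}^l(a_kt)!!}{(t!!)^n},\\
F(w,q)&\equiv\sum_{d\ge0}F_d(w)\,q^d,&\qquad
F_d(w)&\equiv\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kw+r)}{\prod_{r=1}^d(w+r)^n}.
\end{alignat*}
Write $\theta\equiv q\frac{\nd}{\nd q}$. Following \cite{ZaZ}, set $\bM^0F\equiv F$ and
\begin{equation}\label{I_e}
I_s(q)\equiv\bM^sF(0,q),\qquad
\bM^{s+1}F\equiv\Big(1+\frac{\theta}{w}\Big)\frac{\bM^sF}{I_s}\qquad(s\ge0).
\end{equation}
By induction, each $\bM^sF$ is regular at $w=0$ and $I_s\in1+q\Q[[q]]$.
The \textsf{mirror map} is
\begin{equation}\label{mirmap_e}
Q\equiv q\,\ee^{J(q)},\qquad
J(q)\equiv\frac1{I_0(q)}\sum_{d\ge1}q^d\,\frac{\prod_{k=1}^l(a_kd)!}{(d!)^n}
\sum_{k=1}^l\sum_{r=d+1}^{a_kd}\frac{a_k}{r},
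\end{equation}
with $Q^{1/2}\equiv q^{1/2}\ee^{J(q)/2}$. Finally, for $s\ge0$ let $\Theta_s$ be the
differential operator of order $s$ given by
$$\Theta_s\equiv\frac1{I_s}\circ\theta\circ\frac1{I_{s-1}}\circ\theta\circ\cdots\circ
\theta\circ\frac1{I_0}\,;$$
in particular, $\Theta_0$ is division by $I_0$.

\begin{mythm}[Popa \cite{Po}]
Every $N^{disk}_{1,d}$ lies in $\Q$, and under the mirror map \eqref{mirmap_e}
\begin{equation}\label{disk_e}
Z^{disk}_1(Q)\equiv\sum_{d\textnormal{ odd}}N^{disk}_{1,d}\,Q^{d/2}
=2^p\,\Theta_p\tau_{\ba}(q).
\end{equation}
\end{mythm}

The proof in \cite{Po} starts from the equivariant two-point mirror formula
\cite[Theorem~6]{PoZ}. That formula builds on the one-point mirror theorem of \cite{Gi},
\cite{LLY} and on its two-point extension in \cite{Z}. These are proved by combining fixed
point computations with a polynomiality or gluing property, which comes from stable maps to
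$\PP^1\times\Pn$ and their collapse onto a linear sigma model. We use none of these results
or spaces, and no recursion over localization graphs. Two observations replace them.
\begin{itemize}
\item The one-point series and its hypergeometric counterpart both satisfy a differential
equation of order $n$. This leaves so little freedom that it suffices to compare them at the
poles produced by multiple covers of a line; see Proposition~\ref{closed_prp}.
\item The equivariant two-point series need not be computed. It is obtained from the one-point
series by \emph{some} homogeneous differential operator. The disk sum sees only the
non-equivariant limit of this operator, and that limit is forced to be $\Theta_p$; see
Section~\ref{pf_subs}.
\end{itemize}
We take from the literature only the basic geometry of genus~0 stable maps to $\Pn$
\cite{FP}, \cite{Ko}, the Localization Theorem \cite{ABo}, \cite{GraPa}, and the linear
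equivalence \eqref{LP_e} of \cite{LP}.

Several ingredients are due to others, although we prove them below.
The statement of Proposition~\ref{closed_prp} is the mirror theorem of \cite{Gi}, \cite{LLY}.
Lemma~\ref{edge_lmm} is the ``linking'' of \cite[Section~2.4]{LLY}, and also one term of the
recursion in \cite{Gi}. Equation \eqref{qde_e} is the quantum differential equation of
\cite{Gi}; that its resonances account for poles in $\hb$ is noted in \cite[Section~2]{CIJ}.
Two-point invariants are reconstructed from one-point invariants in \cite{BeK}, \cite{LP},
and~\cite{Z}. The summation of the disk factors by the Residue Theorem at the end of the proof
is the idea of \cite[Lemma~6.2]{PoZ}, extended in~\cite{Po}; a variant is attributed in
\cite{PoZ} to V.~Shende. Our contribution is the uniqueness argument in
Proposition~\ref{closed_prp}, which we have not seen elsewhere, and the second observation
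above.

\section{The invariants}

\subsection{Equivariant setup and two-point generating functions}

All cohomology is rational, and $H^{2s}$ is said to have degree $s$. The torus
$\T=(\mathbb C^*)^n$ acts on $\Pn$ in the standard way, with fixed points $P_1,\ldots,P_n$ and
$$H^*_{\T}(\Pn)=\Q[x,\al_1,\ldots,\al_n]\Big/\prod_{k=1}^n(x-\al_k).$$
Here $x=\E(\cO(1))$, where $\E$ is the equivariant Euler class. We have $x|_{P_i}=\al_i$, and
the tangent weights at $P_i$ are $\al_i-\al_k$ with $k\ne i$.

For $d\ge1$, let $\M_d\equiv\M_{0,2}(\Pn,d)$ be the space of genus~0 degree~$d$ stable maps
$u\colon(C,z_1,z_2)\to\Pn$. It is a smooth connected proper Deligne-Mumford stack. The
evaluation maps $\ev_1,\ev_2$ are smooth, since $\Pn$ is homogeneous, and have relative
dimension $nd-1$. Let $\psi_1$ be the equivariant Euler class of the cotangent line at~$z_1$.
With $\cL\equiv\bigoplus_k\cO(a_k)$, let $\V'$ and $\V''$ be the vector bundles of rank $nd$
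on $\M_d$ with fibers
$$H^0\big(C,u^*\cL(-z_1)\big)\qquad\text{and}\qquad H^0\big(C,u^*\cL(-z_2)\big).$$
The closed invariants enter \cite{Po} through the series
$$\cZ_p(x,\hb,Q)\equiv x^{l+p}+\sum_{d\ge1}Q^d\,\ev_{1*}
\bigg[\frac{\E(\V'')\,\ev_2^*x^{l+p}}{\hb-\psi_1}\bigg]\in H^*_{\T}(\Pn)[[\hb^{-1},Q]].$$

We prefer to use $\V'$. For $f\in H^*_{\T}(\Pn)$ and $d\ge1$, put $S_0(f)\equiv f$ and
$$S_d(f)\equiv\ev_{1*}\bigg[\frac{\E(\V')\,\ev_2^*f}{\hb-\psi_1}\bigg],\qquad
A_d(f)\equiv\ev_{1*}\big[\E(\V')\,\ev_2^*f\big],\qquad
S(f)\equiv\sum_{d\ge0}Q^dS_d(f).$$
These maps are $\Q[\al]$-linear, and $A_d$ raises the degree by~1. Both
$\E(\V')\,\ev_1^*\E(\cL)$ and $\E(\V'')\,\ev_2^*\E(\cL)$ equal the Euler class of the bundle
with fibers $H^0(C,u^*\cL)$. Since $\E(\cL)=a_1\cdots a_l\,x^l$, it follows that
\begin{equation}\label{ZS_e}
\cZ_p=x^l\,S(x^p).
\end{equation}

\subsection{The localization definition}

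The $m$-dimensional subtorus of $\T$ used for disks is described by the specialization
\begin{equation}\label{weights_e}
\al_{2k-1}=\la_k,\quad\al_{2k}=-\la_k\quad(1\le k\le m),\qquad
\al_n=0\ \text{ if $n$ is odd}.
\end{equation}
For $1\le i\le2m$ and odd $\ga$, one half of the $\ga$-fold cover of the line joining $P_i$ to
$\Omega(P_i)$ is assigned the factor
\begin{equation}\label{D_e}
\cD_{1,i,\ga}\equiv
\frac{(\al_i/\ga)^{\frac{n\ga+l}2}\prod_{k=1}^l(a_k\ga)!!}
{\ga\prod\limits_{(k,s)\ne(i,\ga)}(s\al_i/\ga-\al_k)}\in\Q(\la_1,\ldots,\la_m),
\end{equation}
where the product in the denominator is over $1\le k\le n$ and odd $s\le\ga$.

\begin{dfn}[{\cite[Definition~2.1]{Po}}]\label{disk_dfn}
The invariant $N^{disk}_{1,d}$ is the coefficient of $Q^{d/2}$ in
$$Z^{disk}_1(Q)\equiv2\sum_{i=1}^{2m}\sum_{\ga\textnormal{ odd}}Q^{\ga/2}\,\cD_{1,i,\ga}\,
\al_i^{-l}\,\cZ_p\Big(\al_i,\frac{2\al_i}{\ga},Q\Big),$$
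with the weights specialized as in \eqref{weights_e}.
\end{dfn}

In this definition, each coefficient of $\cZ_p(\al_i,\hb,Q)$ is viewed as a rational function
of $\hb$. As \eqref{K_e} below shows, its denominator is a product of factors
$\al_i-\al_k+r\hb$ with $r\ge1$. Under \eqref{weights_e}, none of these vanishes at
$\hb=2\al_i/\ga$.

\section{Proof of the Theorem}

The weights \eqref{weights_e} add up to zero, so we replace $\T$ by its subtorus of elements of
determinant~1. This does not change any fixed locus, since scalars act trivially on $\Pn$.
We thus work with
$$R\equiv\Q[\al_1,\ldots,\al_n]/(\al_1+\ldots+\al_n),\qquad
H\equiv R[x]\Big/\prod_{k=1}^n(x-\al_k).$$
For each $i$, the differences $\al_k-\al_i$ with $k\ne i$ remain linearly independent in $R$.
An element of $H$ is determined by its restrictions to $P_1,\ldots,P_n$. Our series lie in
$H((\hb^{-1}))[[Q]]=H((\hb^{-1}))[[q]]$, with rational functions of $\hb$ expanded at
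$\hb=\infty$. The equivariant version of $F$ is
\begin{equation}\label{Y_e}
\cY\equiv\sum_{d\ge0}q^d\,Y_d,\qquad
Y_d(x,\hb)\equiv\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kx+r\hb)}
{\prod_{k=1}^n\prod_{r=1}^d(x-\al_k+r\hb)}.
\end{equation}

Let $D\equiv x+\hb Q\frac{\nd}{\nd Q}$. An \textsf{operator of degree $s$} is an expression
$$L=\sum_{b\ge0}Q^bL_b(D,\hb)$$
in which each $L_b\in R[D,\hb]$ is homogeneous of total degree $s$ in $D$, $\hb$, and the
$\al_k$. Since $D\circ Q^b=Q^b(D+b\hb)$, a composition of operators is an operator; the degrees
add and the initial terms $L_0$ multiply.

\subsection{Two properties of the closed generating functions}

\begin{lmm}\label{edge_lmm}
If $i\ne j$ and $d\ge1$, then $\big(S_d(1)-Y_d\big)|_{P_i}$ is a rational function of $\hb$
with no pole at $\om\equiv(\al_j-\al_i)/d$.
\end{lmm}

\begin{proof}
The restriction $S_d(1)|_{P_i}$ is the integral of $\E(\V')/(\hb-\psi_1)$ over the smooth stack
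$\ev_1^{-1}(P_i)$. By the Localization Theorem, it equals
$$\sum_{\Gamma}\int_{\Gamma}\frac{\E(\V')}{(\hb-\psi_1)\,\E(N_\Gamma)},$$
where $\Gamma$ runs over the fixed components of this stack and $N_\Gamma$ is the normal bundle.
On each $\Gamma$, either $z_1$ lies on a contracted component and $\psi_1$ is nilpotent, or
$z_1$ lies on an $r$-fold cover of a line $P_iP_k$ and $\psi_1=(\al_k-\al_i)/r$. Each summand
is therefore rational in $\hb$, and it is regular at $\om$ unless $(k,r)=(j,d)$.
In that case the cover carries the whole degree, and stability excludes any other component.
So $\Gamma$ consists of one map $\mu\colon\PP^1\to\Pn$, the $d$-fold cover of $P_iP_j$ totally
ramified at $z_1\mapsto P_i$ and $z_2\mapsto P_j$. It has $d$ automorphisms.

The weights of $H^0(\mu^*\cO(c)(-z_1))$ are $c\al_i+r\om$, where $r=1,\ldots,cd$ is the order of
vanishing at~$z_1$. This gives $\E(\V')|_\mu$. By the Euler sequence and
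$H^*(\cO_{\PP^1}(-z_1))=0$, it also shows that $H^0(\mu^*T\Pn(-z_1))$ has the weights
$\al_i-\al_k+r\om$ with $1\le k\le n$ and $1\le r\le d$. Only the weight with $(k,r)=(j,d)$
is zero, and $N_\Gamma$ is the quotient by the corresponding line $H^0(T\PP^1(-z_1-z_2))$.
Hence $\mu$ contributes
$$\frac1{d(\hb-\om)}\cdot\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_k\al_i+r\om)}
{\prod_{(k,r)\ne(j,d)}(\al_i-\al_k+r\om)}.$$
Since $d(\hb-\om)=\al_i-\al_j+d\hb$, this is the principal part of $Y_d(\al_i,\hb)$ at $\om$.
\end{proof}

\begin{lmm}\label{op_lmm}
For every homogeneous $f\in R[x]$ of degree $s$, there is an operator $L$ of degree $s$ such that
$L_0=f(D)$ and $S(f)=L\,S(1)$.
\end{lmm}

\begin{proof}
For $0<b<d$, let $\Delta_b\subset\M_d$ be the divisor of maps which split into a part of degree
$d-b$ containing $z_1$ and a part of degree $b$ containing $z_2$. By \cite[Theorem~1]{LP},
\begin{equation}\label{LP_e}
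\ev_1^*x+d\psi_1=\ev_2^*x+\sum_{b=1}^{d-1}b\,[\Delta_b]
\end{equation}
in $H^2(\M_d)$. As $\M_d$ is connected, the difference of the two sides in equivariant cohomology
is a linear form in the $\al_k$. At the map $\mu$ above it equals $\al_i+d\om-\al_j=0$, so
\eqref{LP_e} holds equivariantly.

The gluing map $\M_{d-b}\times_{\Pn}\M_b\to\Delta_b$ is birational. Restricting sections to the
first part of the curve exhibits the pull-back of $\V'$ as an extension of the bundle $\V'$ of
the first factor by that of the second. Integrating over the second factor first, we find
$$\ev_{1*}\bigg[\frac{\E(\V')\,\ev_2^*f}{\hb-\psi_1}\,[\Delta_b]\bigg]
=S_{d-b}\big(A_b(f)\big).$$
Now add $d(\hb-\psi_1)$ to both sides of \eqref{LP_e}, multiply by
$\E(\V')\,\ev_2^*f/(\hb-\psi_1)$, and apply $\ev_{1*}$. The result is
$(x+d\hb)S_d(f)=S_d(xf)+\sum_{b=1}^db\,S_{d-b}(A_b(f))$, that is,
\begin{equation}\label{qde_e}
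D\,S(f)=S(xf)+\sum_{b\ge1}b\,Q^b\,S\big(A_b(f)\big).
\end{equation}
Write $A_b(x^s)=\sum_{j=0}^{s+1}c_{b,j}x^j$ with $c_{b,j}\in R$ homogeneous of degree $s+1-j$.
Then \eqref{qde_e} gives
$$\Big(1+\sum_{b\ge1}b\,c_{b,s+1}Q^b\Big)S(x^{s+1})
=D\,S(x^s)-\sum_{j=0}^s\sum_{b\ge1}b\,c_{b,j}\,Q^b\,S(x^j).$$
The lemma follows for $f=x^s$ by induction on $s$, and in general by $R$-linearity.
\end{proof}

\subsection{The closed mirror formula}

Let $\tD\equiv x+\hb\theta$. Since $\theta=(1+\theta J)\,Q\frac{\nd}{\nd Q}$,
\begin{equation}\label{conj_e}
\ee^{-Jx/\hb}\circ\tD\circ\ee^{Jx/\hb}=(1+\theta J)\,D,
\qquad\text{where}\quad 1+\theta J\in1+Q\Q[[Q]].
\end{equation}

\begin{prp}\label{closed_prp}
Under the mirror map, $S(1)=\ee^{-Jx/\hb}\,\cY/I_0$.
\end{prp}

\begin{proof}
Consider the following conditions on a series $U=1+\sum_{d\ge1}Q^dU_d$.
\begin{itemize}
\item[(a)] $U=1+O(\hb^{-2})$.
\item[(b)] $LU=0$ for some operator $L$ of degree $n$ with $L_0=\prod_k(D-\al_k)$.
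\item[(c)] For all $i\ne j$ and $d\ge1$, $(U_d-Y_d)|_{P_i}$ is rational in $\hb$ and has no pole
at $(\al_j-\al_i)/d$.
\end{itemize}

\emph{The left-hand side satisfies them.}
The coefficient of $\hb^{-1}$ in $S_d(1)$ is $\ev_{1*}\E(\V')$. It vanishes because $\V'$ and
$\ev_1$ are pulled back by the map which forgets $z_2$. This is~(a). Condition~(b) is
Lemma~\ref{op_lmm} for $f=\prod_k(x-\al_k)$, which is zero in $H$. Condition~(c) is
Lemma~\ref{edge_lmm}.

\emph{The right-hand side satisfies them.}
Expanding \eqref{Y_e} and using $\sum a_k=n$ and $\sum\al_k=0$, we get
$\cY=I_0\cdot(1+Jx/\hb)+O(\hb^{-2})$, which gives~(a). Comparing $Y_{d+1}$ with $Y_d$, we get
$$\Big\{\prod_{k=1}^n(\tD-\al_k)-q\prod_{k=1}^l\prod_{r=1}^{a_k}(a_k\tD+r\hb)\Big\}\cY
=\prod_{k=1}^n(x-\al_k)=0.$$
Substituting $\cY=\ee^{Jx/\hb}I_0U$ and using \eqref{conj_e} gives~(b). Lastly, $U_d-Y_d$ is a
$\Q[x/\hb]$-linear combination of $Y_0,\ldots,Y_{d-1}$. Its restriction to $P_i$ can have poles
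only at $0$ and at $(\al_k-\al_i)/r$ with $r<d$, which gives~(c).

\emph{At most one series satisfies them.}
Let $U$ and $U'$ be two such series, with operators $L$ and $L'$. Divide each operator on the left
by its coefficient of $D^n$, which lies in $1+Q\Q[[Q]]$. Then $L_b$ and $L'_b$ have degree less
than $n$ in $D$ for all $b\ge1$. Let $d\ge1$, and suppose that $U_b=U'_b$ and $L_b=L'_b$ for all
$b<d$. The coefficient of $Q^d$ in $LU=L'U'$, restricted to $P_i$, gives
$$d\hb\prod_{j\ne i}(\al_i-\al_j+d\hb)\cdot(U_d-U'_d)|_{P_i}=(L'_d-L_d)(\al_i,\hb).$$
The right-hand side is a polynomial in $\hb$. Thus $\hb\,(U_d-U'_d)|_{P_i}$ can have poles only at
the points $(\al_j-\al_i)/d$ with $j\ne i$. By~(c) it has none, and by~(a) it vanishes at
$\hb=\infty$; so it is zero. This holds for every $i$, and hence $U_d=U'_d$. Moreover, $L'_d-L_d$
vanishes at the $n$ distinct values $D=\al_i$, and hence $L_d=L'_d$. By induction, $U=U'$.
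\end{proof}

\subsection{The disk formula}
\label{pf_subs}

Apply Lemma~\ref{op_lmm} with $f=x^p$, insert Proposition~\ref{closed_prp}, and move the
exponential to the left using \eqref{conj_e}. This yields polynomials $K_b$ over $R$, homogeneous of
total degree $p$, such that
\begin{equation}\label{K_e}
\ee^{Jx/\hb}\,S(x^p)=\sum_{b\ge0}q^bK_b(\tD,\hb)\,\cY
=\sum_{b,d\ge0}q^{b+d}\,K_b(x+d\hb,\hb)\,Y_d(x,\hb).
\end{equation}
Define
$$\kappa_b(y)\equiv K_b(y,1)\big|_{\al=0}\in\Q[y],\qquad
\Theta\equiv\sum_{b\ge0}q^b\kappa_b(\theta).$$
Thus $\Theta$ is a differential operator of order at most $p$ with coefficients in $\Q[[q]]$.
We specialize \eqref{K_e} in two ways.

\medskip\noindent
\emph{Setting $\al=0$ shows that $\Theta=\Theta_p$.}
With $w=x/\hb$, the right-hand side of \eqref{K_e} becomes
$$\hb^p\sum_{b,d\ge0}q^{b+d}\kappa_b(w+d)F_d(w)=\hb^p\,q^{-w}\Theta(q^wF),$$
where conjugation by $q^w$ stands for replacing $\theta$ with $\theta+w$. The left-hand side is
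$x^p+O(\hb^{-1})$. Since $1,x,\ldots,x^p$ are nonzero in $\Q[x]/(x^n)$, comparing the non-negative
powers of $\hb$ gives
\begin{equation}\label{lead_e}
q^{-w}\Theta(q^wF)=w^p+O(w^{p+1}).
\end{equation}
On the other hand, \eqref{I_e} and induction on $s$ give
\begin{equation}\label{lead_e2}
q^{-w}\Theta_s(q^wF)=w^s\,\frac{\bM^sF}{I_s}=w^s+O(w^{s+1}).
\end{equation}
The operator $\Theta_s$ has order $s$ and an invertible leading coefficient, so
$\Theta-\Theta_p=\sum_{s=0}^pg_s\Theta_s$ for some $g_s\in\Q[[q]]$. By \eqref{lead_e} and
\eqref{lead_e2}, the series $g_0,g_1,\ldots,g_p$ vanish in turn.

\medskip\noindent
\emph{Setting $x=\al_i$ and $\hb=2\al_i/\ga$ shows that $Z_1^{disk}=2^p\,\Theta\tau_{\ba}$.}
Specialize the weights as in \eqref{weights_e}. For odd $t$, let
$$G_t(z)\equiv\frac{z^{\frac{nt+l}2}\prod_{k=1}^l(a_kt)!!}
{\prod_{k=1}^n\prod_{s\le t,\ s\text{ odd}}(sz-\al_k)}
=\tau_t\,z^{-p-1}+O(z^{-p-2})\qquad(z\to\infty).$$
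This function is regular at $z=0$, where the denominator vanishes to order at most $(t+1)/2$.
Its poles are the distinct points $\al_i/\ga$ with $1\le i\le2m$ and odd $\ga\le t$, and they
are simple. Let $t=\ga+2d$. Since $\sum a_k=n$,
$$Y_d(\ga z,2z)=\frac{z^{nd}\prod_{k=1}^l\big((a_kt)!!/(a_k\ga)!!\big)}
{\prod_{k=1}^n\prod_{\ga<s\le t,\ s\text{ odd}}(sz-\al_k)}=\frac{G_t(z)}{G_\ga(z)}.$$
By \eqref{D_e}, $\cD_{1,i,\ga}$ is the residue of $G_\ga$ at $\al_i/\ga$. Therefore
$$\cD_{1,i,\ga}\,Y_d\Big(\al_i,\frac{2\al_i}\ga\Big)=\Res_{z=\al_i/\ga}G_t(z).$$
At $(x,\hb)=(\ga z,2z)$ we also have $x+d\hb=tz$ and $Q^{\ga/2}\ee^{-Jx/\hb}=q^{\ga/2}$.
Inserting \eqref{ZS_e} and \eqref{K_e} into Definition~\ref{disk_dfn} thus gives
$$Z^{disk}_1(Q)=2\sum_{b\ge0}\sum_{t\text{ odd}}q^{b+t/2}
\sum_{i=1}^{2m}\sum_{\substack{\ga\le t\\ \ga\text{ odd}}}
\Res_{z=\al_i/\ga}\big\{K_b(tz,2z)\,G_t(z)\big\}.$$
The two inner sums cover all finite poles of the function in braces. By the Residue Theorem, they
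add up to its coefficient of $z^{-1}$ at infinity. By homogeneity,
$K_b(tz,2z)=2^p\kappa_b(t/2)\,z^p+O(z^{p-1})$, so this coefficient is $2^p\kappa_b(t/2)\,\tau_t$.
We conclude that
$$Z^{disk}_1(Q)=2^p\cdot2\sum_{b\ge0}\sum_{t\text{ odd}}q^{b+t/2}\,\kappa_b(t/2)\,\tau_t
=2^p\,\Theta\tau_{\ba}(q)=2^p\,\Theta_p\tau_{\ba}(q).$$
This is \eqref{disk_e}. The right-hand side lies in $q^{1/2}\Q[[q]]=Q^{1/2}\Q[[Q]]$, so every
$N^{disk}_{1,d}$ is a rational number. The \textbf{Theorem} is proved. \qed

\appendix
\section{Comparison with the notation of \cite{Po}}

The symbols $F$, $I_s$, $J$, $\tau_{\ba}$, $\cY$, $\cZ_p$, $\cD_{1,i,\ga}$, and $Z_1^{disk}$ have
the same meaning here as in~\cite{Po}. The others are related as follows.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|}\hline
\text{\cite{Po}}&\text{this paper}\\\hline\hline
\M_{0,2}(\Pn,d)&\M_d\\\hline
\V'_{\ba},\ \V''_{\ba}&\V',\ \V''\\\hline
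\cZ_{\frac{n-l-2}2}(x,\hb,Q)&x^l\,S(x^p)\\\hline
\cY_0(x,\hb,q)&x^l\,\cY/I_0\\\hline
\text{right-hand side of the formula in the Theorem}&2^p\,\Theta_p\tau_{\ba}\\\hline
\end{array}$$

\end{document}
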